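# Noisy Adaptive Group Testing: Short Proofs via Leave-One-Out Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group testing seeks to identify $k$ defective items among $p$ by testing pools of items. For adaptive tests under symmetric noise, Scarlett (2018) proved a two-stage achievability bound, a refined three-stage bound, and a converse. We give short, self-contained proofs of all three. The main simplification concerns the refined bound, whose original proof controls the first stage down to $k^\gamma$ errors. We show that $o(k)$ errors suffice: if an item's own tests are withheld from the decoder, then about half of them can be reused in place of individual tests of that item. The resulting bound has no free parameters and is asymptotically no larger than the original. For $k=\Theta(p^\theta)$, it meets the capacity bound at every noise level when $\theta\le 0.27$. Our converse is a form of Fano's inequality, and holds even when $k$ is known exactly.

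**Index Terms.** Group testing, adaptive algorithms, information-theoretic limits, leave-one-out analysis.

## I. Introduction

In group testing [2], an unknown set $S\subseteq[p]=\{1,\dots,p\}$ of defective items must be recovered from tests that report, possibly incorrectly, whether a chosen pool contains a defective. An *adaptive* algorithm may use earlier outcomes to choose its pools. It has $s$ *stages* if the tests form $s$ batches, each chosen using only the outcomes of earlier batches. See [3] for a survey.

Scarlett [1] showed that, under symmetric noise, two or three stages come close to the information-theoretic limit. The strongest achievability result there, [1, Thm. 3], rests on a delicate analysis of a non-adaptive threshold decoder. This paper shows that the analysis can be avoided, and also shortens the proofs of the two-stage bound and the converse.

### A. Problem Setup

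The set $S$ is uniform on the $k$-subsets of $[p]$. A test is a vector $X\in\{0,1\}^p$, with outcome
$$
Y=\Big(\bigvee_{j\in S}X_j\Big)\oplus Z,\qquad Z\sim\mathrm{Bernoulli}(\rho),
$$
where $\rho\in(0,\frac12)$ is fixed and the noise is independent across tests. An algorithm knows $k$ and $\rho$, may be randomized, performs a fixed number $n$ of tests, and outputs an estimate $\hat S$. Its error probability is $P_{\rm e}=\mathbb P[\hat S\ne S]$.

Logarithms are natural, $H_2$ is the binary entropy, and $D_2$ is the binary relative entropy. We write
$$
C=\log2-H_2(\rho),\qquad b=\log\frac{1-\rho}{\rho},\qquad D=D_2(\rho\|1-\rho)=(1-2\rho)b,
$$
$$
a=\frac{\log 2}{2},\qquad n_{\rm MI}=\frac{k\log\frac pk}{C}.
$$

Outside Section IV, we assume $k=\Theta(p^\theta)$ with $\theta\in(0,1)$, so that $n_{\rm MI}=\Theta(k\log p)$. There we also condition on $S$, take $p$ large, and use the single slack parameter
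$$
\epsilon=(\log p)^{-1/5}.
$$
"With high probability" (w.h.p.) means with probability tending to one as $p\to\infty$.

### B. Related Work

**Non-adaptive setting.** Scarlett and Cevher [4] showed that about $n_{\rm MI}$ tests recover all but an arbitrarily small fraction of $S$. The NCOMP algorithm of Chan *et al.* [5] recovers $S$ exactly from $O(k\log p)$ tests. These are the two subroutines of [1]. Chen and Scarlett [6] later found exact thresholds for two standard random designs. Coja-Oghlan *et al.* [7] obtained efficient algorithms through spatial coupling. In [7], exact recovery hinges on the tests that contain a given item and no other defective, and the same is true here.

**Adaptive setting.** The capacity bound $n\ge n_{\rm MI}(1-o(1))$ is due to Baldassini *et al.* [8]. Efficient algorithms with $(n_{\rm MI}+k\log k/D)(1+o(1))$ tests were given by Scarlett [9], using four stages, and by Teo and Scarlett [10], using noisy binary search. Neither implies Theorem 1 or Theorem 3 of [1], since both use more stages, and their bound exceeds $n_{\rm MI}$ for every fixed $\theta>0$. We know of no proof of [1, Thm. 3] other than the original.

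For $k=\Theta(p)$, Hintze *et al.* [11] determined the adaptive threshold, which is $k\log p/D$ under symmetric noise. Their adaptive algorithm first certifies most defectives and then searches for the rest, an order that we adopt. Their non-adaptive algorithm uses a preliminary estimate, obtained from separate tests, to decide which tests are informative about an item. We obtain such an estimate without extra tests by leaving the item out. This is a standard statistical device, used for example in community detection [12].

### C. Contributions

We reprove the three information-theoretic theorems of [1] for symmetric noise.

- **Two stages** (Theorem 1, which is [1, Thm. 1]). We keep the outline of [1] and shorten both subroutines. The first stage minimizes a Hamming distance and is analyzed by subtracting two inequalities. The second stage consists of majority votes.
- **Three stages** (Theorem 2, which implies [1, Thm. 3]). This is the main contribution. The original proof needs partial recovery with $k^\gamma$ errors, expansions of a conditional mutual information in two regimes, and a separate concentration bound for each regime. A leave-one-out argument replaces all of these, and uses only the lemmas already needed for two stages.
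- **Converse** (Theorem 3, which implies [1, Thm. 4]). One application of the data processing inequality replaces the three lemmas of the original proof. It also covers exactly known $k$, a case conjectured in [1].

The proofs use only elementary probability, Hoeffding's inequality, and basic properties of entropy. As in the theorems being reproved, decoding involves an exhaustive search. We do not revisit the efficient variant or the other observation models of [1].

Sections II and III give the achievability results, and Section IV gives the converse. The appendix proves the three lemmas stated in Section II.

## II. Achievability (Simple Version)

Both of our algorithms begin with $n_1=\lceil(1+\epsilon)n_{\rm MI}\rceil$ tests, each containing each item independently with probability $\pi=1-2^{-1/k}$. Note that
$$
(1-\pi)^k=\tfrac12,\qquad k\pi\le\log2,\qquad k\pi\to\log 2,\qquad n_1\pi=O(\log p).
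$$
Test $i$ is a *mismatch* for a set $T$ if $Y^{(i)}\ne\bigvee_{j\in T}X^{(i)}_j$. Let $M(T)$ be the number of mismatches for $T$ among these $n_1$ tests.

**Lemma 1 (Partial recovery).** *W.h.p., every $k$-set $T$ with $M(T)\le M(S)+k$ satisfies $|S\setminus T|\le\epsilon k$.*

**Lemma 2 (Voting).** *Let $q\in(0,\frac12)$, and let $V$ be a sum of independent variables $W_i\in\{-1,0,1\}$. Write $w_i=\mathbb P[W_i\ne0]$, and suppose that $\mathbb P[W_i=1]\le qw_i$. Then*
$$
\mathbb P[V\ge t]\le\Big(\frac{q}{1-q}\Big)^t\quad\text{for all }t\ge0,\tag{1}
$$
$$
\mathbb P[V\ge0]\le\prod_i\Big(1-w_i\big(1-2\sqrt{q(1-q)}\big)\Big).\tag{2}
$$

**Lemma 3 (Clean-up).** *There is a constant $c=c(\rho)$ such that, given an integer $r\ge1$ and a set $B\subseteq[p]$ containing at most $r$ defectives, $\lceil cr\log p\rceil$ non-adaptive tests identify $S\cap B$ with error probability at most $1/p$.*

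> **Algorithm 1: Two-stage algorithm.**
>
> **1.** Perform the $n_1$ tests above, and let $\hat S_1$ be a $k$-set minimizing $M$.
>
> **2a.** Apply Lemma 3 with $B=[p]\setminus\hat S_1$ and $r=\lceil\epsilon k\rceil$.
>
> **2b.** Test each item of $\hat S_1$ individually $\tilde n$ times, and keep those with a majority of positive outcomes. Output these together with the items found in Step 2a.

Steps 2a and 2b depend only on $\hat S_1$, so they form a single stage.

**Theorem 1.** *Let $\rho\in(0,\frac12)$ and $k=\Theta(p^\theta)$ with $\theta\in(0,1)$. Some two-stage algorithm achieves $P_{\rm e}\to0$ with*
$$
n\le\bigg(n_{\rm MI}+\frac{k\log k}{\frac12\log\frac1{4\rho(1-\rho)}}\bigg)(1+o(1)).
$$

*Proof.* **Step 1.** Since $M(\hat S_1)\le M(S)$, Lemma 1 gives $|S\setminus\hat S_1|\le\epsilon k$ w.h.p.

**Step 2a.** On this event, Lemma 3 finds $S\setminus\hat S_1$ w.h.p. It uses $O(\epsilon k\log p)=o(n_{\rm MI})$ tests.

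**Step 2b.** Take $\tilde n=\big\lceil(1+\epsilon)\log k\big/\big(\frac12\log\frac1{4\rho(1-\rho)}\big)\big\rceil$. Apply (2) with $q=\rho$, where $W_i=1$ for a flipped outcome and $W_i=-1$ otherwise. Each item is misclassified with probability at most $(4\rho(1-\rho))^{\tilde n/2}\le k^{-1-\epsilon}$. The union bound over $\hat S_1$ gives $k^{-\epsilon}\to0$.

The total number of tests is $n_1+k\tilde n+o(n_{\rm MI})$, as required. ∎

## III. Achievability (Refined Version)

Algorithm 1 discards the first-stage outcomes once it has found $\hat S_1$. Yet a test containing $j$ and no other defective is as good as an individual test of $j$, and the first stage supplies about $an_1/k$ such tests per item.

Selecting these tests by means of $\hat S_1$ would bias them, because $\hat S_1$ depends on their outcomes. We therefore select them using an estimate computed from the tests that do not contain $j$.

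> **Algorithm 2: Three-stage algorithm.**
>
> **1.** Run Step 1 of Algorithm 1. For each item $j$, let $I_j$ be the set of first-stage tests containing $j$. Let $T_j$ be the $k$-subset of $[p]\setminus\{j\}$ with the fewest mismatches among the tests outside $I_j$, with ties broken in a fixed order.
>
> **2.** Test each item of $\hat S_1$ individually $m$ times. The *witnesses* of $j$ are its individual tests, together with the tests in $I_j$ that contain no item of $T_j$. Let $V_j$ be the number of positive witnesses minus the number of negative ones, and set $\hat S_2=\{j\in\hat S_1:V_j\ge t\}$.
>
> **3.** Apply Lemma 3 with $B=[p]\setminus\hat S_2$ and $r=\lceil2\epsilon k\rceil$. Output $\hat S_2$ together with the items found.

**Theorem 2.** *Let $\rho\in(0,\frac12)$ and $k=\Theta(p^\theta)$ with $\theta\in(0,1)$. Some three-stage algorithm achieves $P_{\rm e}\to0$ with $n\le n^*(1+o(1))$, where*
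$$
n^*=\max\Big\{n_{\rm MI},\ (1-a)\,n_{\rm MI}+\frac{k\log p}{D}\Big\}.\tag{3}
$$

Before giving the proof, we relate (3) to the earlier bounds.

- **It implies [1, Thm. 3].** That theorem asserts the same conclusion with $n^*$ replaced by $\inf_{\gamma,\delta_2\in(0,1)}\big(N+\gamma k\log k/D\big)$, where
$$
N=\max\bigg\{n_{\rm MI},\ \frac{(1-\theta)k\log p+2(1-\gamma)k\log k}{aD(1-\delta_2)},\ \frac{4\big(1+\frac13\delta_2(1-2\rho)\big)(1-\gamma)k\log k}{(\log2)\,\delta_2^2(1-2\rho)^2}\bigg\}.
$$
The second term of this maximum gives
$$
aN+\frac{\gamma k\log k}{D}\ge\frac{(1-\theta)k\log p+k\log k}{D}\ge\frac{k\log p}{D}-O(k).
$$
Adding $(1-a)N$ and using $N\ge n_{\rm MI}$, we obtain $N+\gamma k\log k/D\ge n^*-O(k)$, uniformly in $\gamma$ and $\delta_2$.

- **It meets the capacity bound on an explicit range.** We have $n^*=n_{\rm MI}(1+o(1))$ whenever $\theta\le\theta^*:=1-\frac{C}{aD}$. With $x=1-2\rho$, the series $C=\sum_{i\ge1}\frac{x^{2i}}{2i(2i-1)}$ and $D=\sum_{i\ge1}\frac{2x^{2i}}{2i-1}$ show that $C\le D/4$. Hence $\theta^*\ge1-\frac1{2\log2}>0.27$ for every $\rho$. The same inequality gives $n^*\le n_{\rm MI}+k\log k/D$, the bound of [9], [10].

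### A. Proof of Theorem 2

Set $q=\rho+\epsilon<\frac12$ and
$$
t=\frac{(1+\epsilon)\log p}{\log\frac{1-q}{q}}.
$$
Let $m$ be the least non-negative integer such that
$$
(1-2\rho)\Big(m+\frac{n_1\pi}2\Big)\ge t+\epsilon\log p.\tag{4}
$$
For the analysis, draw $m$ individual outcomes in advance for every item of $[p]$, of which the algorithm sees only those of $\hat S_1$. Then $V_j$ is defined for all $j$.

**Step 1.** We first show that the event $G_j=\{|S\setminus T_j|\le\epsilon k\}$ holds for all $j\notin S$ simultaneously, w.h.p. For such $j$, the set $S$ is a candidate for $T_j$, so
$$
M(T_j)\le M(S)+|I_j|.
$$
Since $|I_j|\sim\mathrm{Binomial}(n_1,\pi)$, we have $\mathbb E[e^{|I_j|}]\le e^{2n_1\pi}=p^{O(1)}$. Thus $\mathbb P[\max_j|I_j|>k]\le p^{O(1)}e^{-k}\to0$, and the claim follows from Lemma 1. That lemma also gives $|S\setminus\hat S_1|\le\epsilon k$ w.h.p.

**Step 2.** Fix $j$. Condition on the index set $I_j$, and on the first-stage tests outside $I_j$ together with their outcomes. This determines $T_j$. The tests in $I_j$ remain independent, and each still contains every item other than $j$ independently with probability $\pi$. In particular, each is a witness with probability $(1-\pi)^k=\frac12$.

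*Non-defective items.* Suppose that $j\notin S$ and that $G_j$ holds. A witness in $I_j$ can contain a defective only from $S\setminus T_j$, which happens with probability at most $\epsilon k\pi\le\epsilon$. Every witness is therefore positive with probability at most $q$. Applying (1) conditionally gives
$$
\mathbb P\big[\{V_j\ge t\}\cap G_j\big]\le\Big(\frac{q}{1-q}\Big)^t=p^{-1-\epsilon}.
$$
The sum over $j\notin S$ is at most $p^{-\epsilon}\to0$. Together with Step 1, this shows that $\hat S_2\subseteq S$ w.h.p.

*Defective items.* If $j\in S$, then every witness is positive with probability $1-\rho$, whatever $T_j$ is. Removing the conditioning, $V_j$ is therefore distributed as a sum of $m+n_1$ independent terms in $\{-1,0,1\}$. Of these, $m$ are always non-zero, the others are non-zero with probability $\pi/2$ each, and a non-zero term equals $1$ with probability $1-\rho$.

By (4), the mean of $V_j$ is at least $t+\epsilon\log p$. Its variance is at most $m+n_1\pi/2=O(\log p)$. Chebyshev's inequality gives
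$$
\mathbb P[V_j<t]=O\Big(\frac1{\epsilon^2\log p}\Big)=O(\epsilon^3).
$$
By Markov's inequality, w.h.p. at most $\epsilon k$ defectives have $V_j<t$. Hence $|S\setminus\hat S_2|\le2\epsilon k$ w.h.p.

**Step 3.** On these events, Lemma 3 finds $S\setminus\hat S_2$ w.h.p., and the output is $S$. This step uses $O(\epsilon k\log p)=o(n_{\rm MI})$ tests.

It remains to count the tests of the second stage. Since $t=(1+o(1))(\log p)/b$ and $k\pi/2\to a$, the choice of $m$ gives
$$
km=\max\Big\{0,\ \frac{k\log p}{D}-a\,n_{\rm MI}\Big\}+o(k\log p).
$$
The total is $n_1+km+o(n_{\rm MI})=n^*(1+o(1))$. ∎

## IV. Converse

Algorithm 2 collects at least about $(\log p)/D$ witnesses for a typical defective. The next result shows that the corresponding total of $k\log p/D$ tests is unavoidable.

**Theorem 3.** *Let $\rho\in(0,\frac12)$, $1\le k\le p/2$ and $p\to\infty$. Any adaptive algorithm with $P_{\rm e}\to0$ satisfies*
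$$
n\ge\max\Big\{n_{\rm MI},\ \frac{k\log p}{D}\Big\}(1-o(1)).\tag{5}
$$

The converse [1, Thm. 4] has $k\log k/b$ as its second term, and takes $S$ uniform on the sets of size $k$ or $k-1$. Under that prior, $|S|=k$ with probability $1-\frac k{p+1}\ge\frac12$, so vanishing error implies vanishing error given $|S|=k$. Since $k\le p$ and $D<b$, Theorem 3 implies that result.

Moreover, the ratio of (3) to the maximum in (5) tends to one as $\theta\to1$, for every fixed $\rho$.

### A. Proof of Theorem 3

By fixing its internal randomness to the best value, we may assume that the algorithm is deterministic. Draw $J$ uniformly from $S$, and let $P$ be the joint law of $(S,J,\mathbf Y)$, where $\mathbf Y$ is the sequence of outcomes. For any other law $Q$, the data processing inequality applied to the event $\{\hat S=S\}$ gives
$$
\mathrm{KL}(P\|Q)\ge(1-P_{\rm e})\log\frac1{Q[\hat S=S]}-\log2.\tag{6}
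$$
We use two choices of $Q$, both leaving the law of $(S,J)$ unchanged.

**First term.** Let the outcomes be independent fair bits. Then $Q[\hat S=S]\le1/\binom pk$, and the chain rule gives $\mathrm{KL}(P\|Q)=nC$. Since $\binom pk\ge\max\{p,(p/k)^k\}$, (6) yields $n\ge n_{\rm MI}(1-o(1))$. This is the capacity bound of [8].

**Second term.** Let the outcomes be generated with defective set $S\setminus\{J\}$, which is the change of measure used in [1]. Under $Q$, and given $S\setminus\{J\}$, the item $J$ is uniform on $p-k+1$ values and independent of $\mathbf Y$. Hence
$$
Q[\hat S=S]\le\frac1{p-k+1}\le\frac2p.
$$

Let $N_j$ be the number of tests that meet $S$ in exactly $\{j\}$. Given $(S,J)$ and the past, the next outcome has the same law under $P$ and $Q$ unless the test meets $S$ in exactly $\{J\}$. In that case the two laws are $\mathrm{Bernoulli}(1-\rho)$ and $\mathrm{Bernoulli}(\rho)$. By the chain rule,
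$$
\mathrm{KL}(P\|Q)=D\,\mathbb E_P[N_J]=\frac Dk\,\mathbb E_P\Big[\sum_{j\in S}N_j\Big]\le\frac{nD}k,
$$
where we used that $J$ is uniform on $S$ given $(S,\mathbf Y)$ under $P$. Substituting into (6) gives $n\ge(k\log p/D)(1-o(1))$. ∎

## V. Conclusion

The information-theoretic bounds of [1] for symmetric noise follow from coarse partial recovery, voting, and Fano's inequality. Reusing the first-stage tests through leave-one-out estimates removes the need for any finer analysis of that stage. The resulting bounds match for $\theta\le\theta^*$ and in the limit $\theta\to1$. A gap remains for fixed $\theta\in(\theta^*,1)$.

## Appendix

### A. Partial Recovery (Proof of Lemma 1)

This is a version of the partial recovery theorem of [4], with room for $k$ extra mismatches. The likelihood ratios below are the information densities of [4]. The chain-rule step is attributed in [1] to Malyutov and Mateev [13].

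Write $n=n_1$. For a $k$-set $T$, let $L(T)=\rho^{M(T)}(1-\rho)^{n-M(T)}$ be its likelihood. For $A\subseteq S$, let
$$
L(A)=\prod_{i=1}^nP_{Y|X_A}\big(Y^{(i)}\,\big|\,X^{(i)}_A\big),
$$
where $P_{Y|X_A}$ is the conditional law of an outcome given the entries of the test indexed by $A$. The two definitions agree at $S$.

We claim that, with probability at least $1-2(2/e)^k$, the following hold for every $k$-set $T$, where $A=T\cap S$ and $\ell=k-|A|$:
$$
\log\frac{L(T)}{L(A)}\le\ell\log\frac pk+2k,\tag{7}
$$
$$
\log\frac{L(S)}{L(A)}\ge\frac{\ell nC}{k}-b\sqrt{2nk}.\tag{8}
$$
Subtracting (7) from (8), and using $nC/k\ge(1+\epsilon)\log\frac pk$, gives
$$
b\big(M(T)-M(S)\big)=\log\frac{L(S)}{L(T)}\ge\epsilon\ell\log\frac pk-O\big(k\sqrt{\log p}\big).
$$
If $M(T)\le M(S)+k$, then $\ell=O\big(k/(\epsilon\sqrt{\log p})\big)=O(\epsilon^{3/2}k)$, and the lemma follows.

**Proof of (7).** The $\ell$ columns of the test matrix indexed by $T\setminus S$ are independent of the outcomes and of the columns indexed by $S$. They have the same law as the $\ell$ columns indexed by $S\setminus A$, so averaging $L(T)$ over them gives $L(A)$. Hence $\mathbb E[L(T)/L(A)]=1$.

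By Markov's inequality, (7) fails for a given $T$ with probability at most $e^{-2k}(k/p)^\ell$. The union bound gives a total of at most
$$
e^{-2k}\sum_{T\subseteq[p]}\Big(\frac kp\Big)^{|T\setminus S|}=e^{-2k}\,2^k\Big(1+\frac kp\Big)^{p-k}\le\Big(\frac2e\Big)^k.
$$

**Proof of (8).** The left side is a sum of $n$ i.i.d. terms with mean $I(X_{S\setminus A};Y|X_A)$. Each term lies in $[-b,b]$, since the probabilities involved lie in $[\rho,1-\rho]$.

To bound the mean, relabel so that $S=\{1,\dots,k\}$ and $A=\{1,\dots,k-\ell\}$. By independence and symmetry,
$$
I(X_i;Y|X_1,\dots,X_{i-1})=H(X_k)-H(X_k|Y,X_1,\dots,X_{i-1}),
$$
which is non-decreasing in $i$. These $k$ quantities sum to $I(X_S;Y)=C$, because the noiseless outcome is a fair bit. The last $\ell$ of them sum to $I(X_{S\setminus A};Y|X_A)$, which is therefore at least $\ell C/k$.

By Hoeffding's inequality [14], a sum of $n$ independent terms in $[-b,b]$ falls more than $u$ below its mean with probability at most $e^{-u^2/(2nb^2)}$. For $u=b\sqrt{2nk}$, this equals $e^{-k}$. A union bound over the $2^k$ sets $A$ gives $(2/e)^k$. ∎

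### B. Voting and Clean-Up (Proofs of Lemmas 2 and 3)

*Proof of Lemma 2.* For $\lambda\ge1$,
$$
\mathbb E\big[\lambda^{W_i}\big]\le1-w_i+w_i\Big(q\lambda+\frac{1-q}\lambda\Big).
$$
Apply Markov's inequality to $\lambda^V$, with $\lambda=\frac{1-q}q$ for (1) and $\lambda=\sqrt{\frac{1-q}{q}}$ for (2). ∎

*Proof of Lemma 3.* We use NCOMP [5] with a majority threshold, which requires only an upper bound on the number of defectives. Each test contains each item of $B$ independently with probability $\frac1{4r}$, and contains no other items. Declare $j\in B$ defective if a majority of its tests are positive.

A test containing $j$ contains another defective with probability at most $\frac14$. Its outcome therefore disagrees with the status of $j$ with probability at most $q=\rho+\frac{1-2\rho}4<\frac12$.

Let $W_i=0$ if test $i$ omits $j$. Otherwise, let $W_i=1$ for a disagreement and $W_i=-1$ for an agreement. An error on $j$ requires $\sum_iW_i\ge0$. By (2) with $w_i=\frac1{4r}$, this has probability at most
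$$
\exp\Big(-\frac{c\log p}{4}\big(1-2\sqrt{q(1-q)}\big)\Big),
$$
which equals $p^{-2}$ for $c=8/\big(1-2\sqrt{q(1-q)}\big)$. A union bound over $B$ completes the proof. ∎
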